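\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vt}{\vartheta}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The three-colour model and Toeplitz determinants]
{The three-colour model with domain wall boundary conditions and Toeplitz determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren expressed the domain wall partition function of the three-colour model through certain special polynomials. We give a short proof of his theorems. Deforming one row of the lattice leads to a two-point Pad\'e problem for a cubic algebraic function, and Cramer's rule identifies the polynomials with Toeplitz determinants. Their degrees and their recursion are read off from this formula. Together with Szeg\H{o}'s limit theorem, it also proves Rosengren's conjecture for the free energy.
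\end{abstract}

\maketitle

\section{Introduction}

Alternating sign matrices were first enumerated by Zeilberger \cite{Z}. Kuperberg \cite{Ku} then derived the enumeration from the six-vertex model with domain wall boundary conditions. By an observation of Lenard \cite{L}, the same objects can be viewed as proper three-colourings of a square board. Giving each colour its own weight produces Baxter's \emph{three-colour model} \cite{B1}, a special case of his elliptic eight-vertex-solid-on-solid (8VSOS) model \cite{B2}.

Rosengren \cite{R2} described the domain wall partition function of this model in four theorems. It is a combination of two polynomials $q_n$, $r_n$ in a single symmetric function of the weights. These are monic, of known degrees. They are encoded by one polynomial $p_{n-1}$, and the $p_n$ obey a quadratic recursion. His proof starts from a formula for the 8VSOS partition function as a sum of $2^n$ determinants \cite{R1}. It continues with symmetric theta functions of $2n+1$ variables, their uniformization, and their degeneration to characters of classical groups. Later, he placed the $p_n$ in a lattice of Painlev\'e VI tau functions \cite{R3}, and wrote the partition function as a sum of two Hankel determinants by means of elliptic pfaffians \cite{R4}.

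We prove all four theorems without these tools. The main point is that $p_n$ is an elementary factor times a Toeplitz determinant, whose symbol is built from two roots of a cubic equation. The normalization of $p_n$ then comes from the symbol being $1$ at one parameter value, and the recursion is the Desnanot--Jacobi identity. The same formula gives the free energy, which was conjectured in \cite{R2}. We have found neither the formula nor a proof of that conjecture in the literature.

Several ingredients are borrowed. Lemma \ref{kor} is Korepin's argument \cite{Ko}, in the form given in \cite{R1}. The functional equation in Proposition \ref{fp}(iii), and its inductive proof, are due to Razumov and Stroganov \cite{RS}. Part (i) of that proposition was obtained in \cite{R1} from the determinant formula; we get it from the same induction. The deformation of one row, its splitting into two components, and the coordinates $x$ and $\zeta$ come from \cite{R2}. The link between two-point Pad\'e approximation and Toeplitz determinants is classical \cite{JNT}. Besides textbook facts on theta functions and determinants, we quote only two results: the symmetry that follows from Baxter's star-triangle relation and, for the free energy alone, Szeg\H{o}'s theorem.

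The paper is organized as follows. The model is defined in \S\ref{cb} and the results are stated in \S\ref{res}. After preliminaries in \S\ref{pre}, Theorem \ref{t1} is proved in \S\ref{pf1}. In \S\ref{row} we derive and solve the Pad\'e problem. Theorems \ref{t2}--\ref{t5} follow in \S\ref{ret}, and the free energy is computed in \S\ref{tl}.

\section{Three-coloured chessboards}\label{cb}

Index the squares of a board by $(i,j)$, $0\le i,j\le n$. A \emph{three-coloured chessboard} is a colouring $h$ by $\Z/3\Z$ in which squares sharing an edge have different colours, and
\begin{equation}\label{bc}
h(0,k)=h(k,0)=k,\qquad h(n,k)=h(k,n)=n-k,\qquad 0\le k\le n.
\end{equation}
Four steps $\pm1$ whose sum is divisible by $3$ have sum $0$. Hence $h$ lifts uniquely to an integer \emph{height function}, with adjacent values differing by $1$, such that \eqref{bc} holds in $\Z$. Reading the indices of $t$ modulo $3$, the partition function is
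$$Z_n(t_0,t_1,t_2)=\sum_h\prod_{i,j=0}^n t_{h(i,j)}.$$

Since $Z_n$ is homogeneous, we may assume $t_0t_1t_2=1$. We then write
$$s=t_0t_1+t_0t_2+t_1t_2,\qquad w=t_{-n},\qquad
z_n=\begin{cases}t_2^2Z_n,& n\equiv1\bmod 3,\\ Z_n,&\text{otherwise.}\end{cases}$$
The two weights other than $w$ have product $1/w$ and sum $(sw-1)/w^2$. The involution $h(i,j)\mapsto n-h(i,n-j)$ shows that $Z_n$ is symmetric in them. Therefore
$$z_n=z_n(s,w)\in\Z[s,w,w^{-1}].$$
For instance, $z_0=w$ and $z_1=1$.

\section{Statement of results}\label{res}

Throughout, $\chi_n\in\{0,1\}$ is the residue of $n$ modulo $2$, and $\delta_n=\fl{n^2/4}$. For a polynomial $q$, we let $\tilde q(x)=x^{\deg q}q(1/x)$. Theorems \ref{t1}--\ref{t4} below are Theorems 3.1, 3.2, 3.6 and 3.7 of \cite{R2}.

\subsection{Polynomials $q_n$ and $r_n$}
Let $e_2=t_0t_1+t_0t_2+t_1t_2$, $e_3=t_0t_1t_2$ and $T=e_2^3/e_3^2$.

\begin{theorem}\label{t1}
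There are polynomials $q_n$, $r_n$ such that $(-1)^{n+1}Z_n$ equals
\begin{align*}
&e_3^{n(n+2)/3}\Big(\frac{e_2^2}{e_3}\,q_n(T)-2^{\chi_n}t_0\,r_n(T)\Big),&& n\equiv0\bmod3,\\
&e_3^{n(n+2)/3}\Big(\frac{t_0t_1}{t_2}\,q_n(T)-2^{\chi_n}\frac{e_2}{t_2}\,r_n(T)\Big),&& n\equiv1\bmod3,\\
&e_3^{(n+1)^2/3}\Big(q_n(T)-2^{\chi_n}\frac{e_2}{t_0t_2}\,r_n(T)\Big),&& n\equiv2\bmod3.
\end{align*}
\end{theorem}

One has $q_0=r_1=0$ and $r_0=q_1=1$. In the next result, degree $-1$ refers to these two zero polynomials.

\begin{theorem}\label{t2}
Apart from $q_0$ and $r_1$, the polynomials $q_n$ and $r_n$ are monic, and
\begin{align*}
\deg q_n+1=\deg r_n&=n^2/12,&& n\equiv0\bmod6,\\
\deg q_n=\deg r_n+1&=(n^2-1)/12,&& n\equiv\pm1\bmod6,\\
\deg q_n=\deg r_n&=(n^2-4)/12,&& n\equiv\pm2\bmod6,\\
\deg q_n=\deg r_n&=(n^2-9)/12,&& n\equiv3\bmod6.
\end{align*}
\end{theorem}

\subsection{Polynomials $p_n$}
We introduce a variable $\zeta$ and write
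\begin{equation}\label{par}
J=\zeta^2+4\zeta+1,\qquad T=\frac{2J^3}{\zeta(1+\zeta)^4},
\end{equation}
$$a=1+2\zeta,\qquad b=\frac{\zeta}{\zeta+2},\qquad d=1+\frac\zeta2.$$
Note that $a-b=(1+\zeta)^2/d$.

\begin{theorem}\label{t3}
There are polynomials $p_n(\zeta)$, $n\ge-1$, of degree $n(n+1)/2$ such that, for odd $n$,
\begin{align*}
p_{n-1}-\zeta^{(n+1)/2}\tilde p_{n-1}&=(1-\zeta)J^{(n^2-1)/4}\,\tilde q_n(1/T),\\
p_{n-1}-\zeta^{(n-1)/2}\tilde p_{n-1}&=(1-\zeta)(1+\zeta)^3J^{(n^2-9)/4}\,\tilde r_n(1/T),
\end{align*}
and, for even $n$,
\begin{align*}
p_{n-1}-\zeta^{(n+2)/2}\tilde p_{n-1}&=(1-\zeta)J^{n^2/4}\,\tilde r_n(1/T),\\
p_{n-1}-\zeta^{n/2}\tilde p_{n-1}&=(1-\zeta^2)J^{(n^2-4)/4}\,\tilde q_n(1/T).
\end{align*}
\end{theorem}

\begin{theorem}\label{t4}
For $n\ge0$ there is a polynomial $y_n$, of the same degree as $(1+\zeta)^2p_{n-1}$, such that
\begin{equation}\label{rec}
(1+\zeta)^2p_{n-1}p_{n+1}-\zeta^{n+1}\tilde p_n\,y_n=a^{2-\chi_n}d^{1+\chi_n}p_n^2 .
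\end{equation}
\end{theorem}

\subsection{Toeplitz determinants}
Consider the cubic equation
\begin{equation}\label{cub}
x^2(x-a)=X(x-b).
\end{equation}
Iterating $x=a+X(x-b)/x^2$ gives a root $x_+=a+\dotsb$, which is a power series in $X$. Iterating $x=b+x^2(x-a)/X$ gives a root $x_-=b+\dotsb$, which is a power series in $1/X$. Let $\gamma(x)=(x-a)(x+\zeta)$ and
$$\sigma(X)=\frac{\gamma(x_+)-\gamma(x_-)}{X}=\sum_{k\in\Z}c_kX^k .$$
Here $x_+$ contributes the terms with $k\ge0$, and $x_-$ those with $k<0$. Each $c_k$ is a rational function of $\zeta$, with no finite poles outside $\{-1/2,-2\}$. We put
$$D_m^{(l)}=\det_{0\le i,j<m}(c_{i-j+l}),\qquad D_m=D_m^{(0)},\qquad D_0^{(l)}=1,$$
$$N_m=\frac{a^{m(m+1)-\delta_m}\,d^{m(m+1)/2+\delta_m}}{(1+\zeta)^{m(m+1)}},\qquad
M_m=(\zeta+2)^{\fl{(m+1)/2}}a^{\fl{m/2}-2m}.$$

\begin{theorem}\label{t5}
For $m\ge0$,
$$p_m=N_mD_m,\qquad \tilde p_m=\zeta^{-m}M_mN_mD_m^{(-1)}.$$
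\end{theorem}

For example, $c_0=(a+\zeta)(a-b)/a^2$ gives $p_1=3\zeta+1$. At $\zeta=1$ one finds $(c_{-1},c_0,c_1)=(32/9,\,32/27,\,-32/2187)$, so $p_2(1)=28$. Both agree with the tables in \cite{R2}.

\subsection{Thermodynamic limit}
The following is Conjecture 3.14 of \cite{R2}.

\begin{theorem}\label{t6}
Let $t_0,t_1,t_2>0$, and let $\zeta>0$ be related to $T=e_2^3/e_3^2$ by \eqref{par}. Then
$$\lim_{n\to\infty}\frac{\log Z_n}{n^2}=\frac13\log(t_0t_1t_2)+\log W,\qquad
W=\frac{(\zeta+2)^{3/4}(2\zeta+1)^{3/4}}{2^{2/3}\zeta^{1/12}(\zeta+1)^{4/3}}.$$
\end{theorem}

\section{Preliminaries}\label{pre}

\subsection{Theta functions}
Fix $\tau$ in the upper half-plane and let $\eta=2/3$. Let $[u]$ be a non-zero constant multiple of
$\sum_{k\in\Z+1/2}(-1)^{k-1/2}e^{\pi i(k^2\tau+2ku)}$. This function is odd, has simple zeroes at $\Z+\tau\Z$ and no others, and satisfies $[u+3\eta]=[u]$.

Let $\Theta_n(\nu)$ be the space of entire functions with
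$$f(u+1)=(-1)^nf(u),\qquad f(u+\tau)=(-1)^ne^{-\pi i(2nu-2\nu+n\tau)}f(u).$$
For $n\ge1$ it has dimension $n$, and it contains $\prod_{j=1}^n[u-\nu_j]$ whenever $\sum\nu_j\equiv\nu\bmod1$. A non-zero element has exactly $n$ zeroes modulo $\Z+\tau\Z$.

For $j\in\Z/2\Z$, let $\vt_j(u)$ be the series $\sum_{k\in\Z+j/2}e^{2\pi i(k^2\tau+ku)}$ divided by its value at $u=0$. Let $\kappa\ne0$ be the quotient of the normalizing value for $j=1$ by that for $j=0$; it tends to $0$ as $\operatorname{Im}\tau\to\infty$. The functions $\vt_j$ are even, and
\begin{equation}\label{vq}
\vt_j(u+1)=(-1)^j\vt_j(u),\qquad \vt_j(u+\tau)=\kappa^{(-1)^j}\phi(u)\vt_{j+1}(u),
\end{equation}
where $\phi(u)=e^{-\pi i(u+\tau/2)}$. Modulo $\Lambda=\Z+2\tau\Z$, each has a single simple zero, at $1/2+\tau$ for $\vt_0$ and at $1/2$ for $\vt_1$. The functions $\mu\mapsto\vt_j(2\mu-\nu)$ form a basis of $\Theta_2(\nu)$. Multiplying Fourier series, we find that the constant in $[u]$ can be chosen so that
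\begin{equation}\label{prod}
[\mu][\mu-u]=\vt_0(u)\vt_1(2\mu-u)-\vt_1(u)\vt_0(2\mu-u).
\end{equation}

\subsection{Parametrization of the weights}
Let $f_k=[\lambda+k\eta]$ and $f=f_0f_1f_2$. We take
\begin{equation}\label{tk}
t_k=\frac f{f_k^3}=w(\lambda+k\eta),\qquad w(\mu)=\frac{[\mu+\eta][\mu-\eta]}{[\mu]^2},
\end{equation}
so that $t_0t_1t_2=1$. Then $s=(f_0^3+f_1^3+f_2^3)/f$ is elliptic in $\lambda$. Its numerator vanishes at the zeroes of $f$, so $s$ depends only on $\tau$.

Write $w_j=\vt_j(\eta)=\vt_j(2\eta)\neq0$ and $V_j=\vt_j(2\mu)$. By \eqref{prod},
\begin{equation}\label{wv}
[\mu]^2=V_1-V_0,\qquad w(\mu)=\frac{w_0V_1-w_1V_0}{V_1-V_0},\qquad \frac{V_1}{V_0}=\frac{w-w_1}{w-w_0}.
\end{equation}
In particular, $w_0\ne w_1$.

\begin{lemma}\label{con}
Let $\zeta=w_0/w_1$ and $\rho=(1+\zeta)w_0$. Then $\zeta\notin\{0,\pm1,-2,-1/2\}$, and
\begin{equation}\label{cur}
2\rho^3=\zeta(1+\zeta)^4,\qquad s=\frac J\rho,\qquad \kappa^4=\frac{\zeta^3(\zeta+2)}{2\zeta+1}.
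\end{equation}
As $\tau$ varies, $\zeta$ and $s$ take infinitely many values.
\end{lemma}

\begin{proof}
By \S\ref{cb}, the weights $w(\mu\pm\eta)$ coincide exactly when $w=w(\mu)$ is a root of $\Delta(w)=4w^3-(sw-1)^2$. This happens at $2\mu=1,\tau,1+\tau$, where the even elliptic function $w(\mu)$ of order two takes three distinct values. At these points, $V_1/V_0=-1,\kappa^{-2},-\kappa^{-2}$. Hence
$$\Delta(w)=C(2w-w_0-w_1)\big(\kappa^4(w-w_1)^2-(w-w_0)^2\big),\qquad C(\kappa^4-1)=2.$$
So, with $e=(w_0+w_1)/2$,
$$\Delta(e)=0,\qquad\Delta'(e)=(w_0-w_1)^2,\qquad \Delta(w_0)=\kappa^4\Delta(w_1)\ne0.$$
Since $\Delta(0)=-1$, we have $e\ne0$, that is, $\zeta\ne-1$. The first equation gives $\Delta'(e)=4e^2-2(se-1)/e$. The second then reads $se-1=2ew_0w_1$, and the first becomes $e=w_0^2w_1^2$. These two relations are the first two identities in \eqref{cur}. They give
$$\Delta(w_0)=\frac{\zeta(1-\zeta)^2(\zeta+2)}{(1+\zeta)^2},\qquad
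\Delta(w_1)=\frac{(1-\zeta)^2(2\zeta+1)}{\zeta^2(1+\zeta)^2},$$
which proves the third identity and excludes $\zeta=-2,-1/2$. Finally, $\kappa$ takes infinitely many values, hence so do $\zeta$ and $s^3=2J^3/\zeta(1+\zeta)^4$.
\end{proof}

\subsection{The 8VSOS model}
A height function has $n^2$ blocks $\left(\begin{smallmatrix}h_1&h_2\\h_3&h_4\end{smallmatrix}\right)$ of adjacent squares. Given parameters $u_1,\dots,u_n$, $v_1,\dots,v_n$, put $u=u_i-v_j+\eta$ and give the block in position $(i,j)$, $1\le i,j\le n$, the weight
\begin{align*}
&\text{(I)}&&[u+\eta]/[\eta],&& h_1\ne h_4,\\
&\text{(II)}&&[u]f_{h_2}/[\eta]f_{h_1},&& h_2\ne h_3,\\
&\text{(III)}&&[\lambda+h_1\eta\mp u]/f_{h_1},&& h_1=h_4,\ h_2=h_3=h_1\pm1.
\end{align*}
Let $Z_n^{\mathrm{SOS}}$ be the sum over height functions of the product of these weights. They are Baxter's solution of the star-triangle relation \cite{B2}, and consequently \emph{$Z_n^{\mathrm{SOS}}$ is symmetric in the $u_i$ and symmetric in the $v_j$}. See \cite[\S9.6]{B3}, or \cite[\S3]{R1} for this normalization. We will work with
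$$F_n(\mathbf u,\mathbf v;\mu)=f_{n+1}f_{n+2}\,Z_n^{\mathrm{SOS}},\qquad \mu=\lambda-n\eta,$$
and write $|\mathbf u|=\sum u_i$. Thus $F_0=[\mu+\eta][\mu-\eta]$ and $F_1=[\mu][\mu-u_1+v_1]$.

\begin{lemma}\label{hom}
With the weights \eqref{tk}, $F_n(\mathbf 0,\mathbf 0;\mu)=[\mu]^2z_n(s,w(\mu))$.
\end{lemma}

\begin{proof}
At $u=\eta$, every block has weight $\pm f/f_{h_1}f_{h_3}f_{h_4}$, the sign being negative for type I only. The differences $h_4-h_1$ sum to zero along each diagonal, so the number of such blocks is even.

Each square occurs once as $h_1$, once as $h_3$ and once as $h_4$, except that each role is missed along two sides of the board. With $\Pi=f_0f_1\dotsm f_n$, the products of $f_h$ over the three exceptional sets are $\Pi^2/f_0$, $\Pi^2/f_n$ and $\Pi^2/f_0$. Using $f_k^3=f/t_k$, we get
$$F_n=\frac{f}{f_n}\cdot f^{n^2}\frac{\Pi^6}{f_0^2f_n}\cdot\frac{Z_n}{f^{(n+1)^2}}
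=\Big(\frac{f}{f_0f_n\,t_0t_1\dotsm t_n}\Big)^2Z_n.$$
The bracket equals $f_0$, $f_2t_2$, $f_1$ for $n\equiv0,1,2\bmod 3$, and $f_{-n}=[\mu]$.
\end{proof}

\begin{lemma}\label{kor}
Let $n\ge1$. As a function of $u_i$, $F_n\in\Theta_n(\mu+|\mathbf v|)$. For $\epsilon=\pm1$,
\begin{equation}\label{kr}
F_n\big|_{u_i=v_j+\epsilon\eta}=(-1)^{n-1}\prod_{z}\frac{[z-v_j+\epsilon\eta]}{[\eta]}\;F_{n-1}(\mu+\epsilon\eta),
\end{equation}
where $z$ runs over the $2n-2$ parameters other than $u_i$, $v_j$, and $F_{n-1}$ is taken at those parameters.
\end{lemma}

\begin{proof}
By symmetry, let $i=1$. For some $k$, the first row consists of $k-1$ blocks of type I, one of type III and $n-k$ of type II. Its weight is a factor independent of $u_1$ times
$$[u_1-v_k-\lambda-(k-2)\eta]\prod_{j<k}[u_1-v_j-\eta]\prod_{j>k}[u_1-v_j+\eta].$$
The zeroes displayed here add up to $\mu+|\mathbf v|+3(k-1)\eta$, which proves the first claim.

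If $u_1=v_1+\eta$, only $k=1$ survives. The corner block has weight $f_1/f_0$, and all other blocks in the first row and column have type II. Together they contribute
$$\frac{f_n}{f_{n-1}}\prod_{k=2}^n\frac{[u_1-v_k+\eta][u_k-v_1+\eta]}{[\eta]^2},$$
and what remains is $Z_{n-1}^{\mathrm{SOS}}$ at $\lambda$. If $u_1=v_n-\eta$, only $k=n$ survives. The corner block has weight $1$, and all other blocks in the first row and last column have type I. They contribute
$$\prod_{k=1}^{n-1}\frac{[u_1-v_k-\eta][u_{k+1}-v_n-\eta]}{[\eta]^2},$$
and what remains is $Z_{n-1}^{\mathrm{SOS}}$ at $\lambda+\eta$. In both cases $[u_1-v_k+\epsilon\eta]=-[v_k-v_j+\epsilon\eta]$. Multiplying by $f_{n+1}f_{n+2}$ gives \eqref{kr}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{pf1}

Lemma \ref{kor} gives $2n$ values of a theta function of order only $n$. This surplus yields all the properties of $F_n$ that we need.

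\begin{proposition}\label{fp}
The following statements hold.
\begin{enumerate}
\item[(i)] As a function of $\mu$, $F_n$ is entire and belongs to $\Theta_2(|\mathbf u|-|\mathbf v|)$.
\item[(ii)] $F_n(-\mathbf u,-\mathbf v;-\mu)=F_n(\mathbf u,\mathbf v;\mu)$.
\item[(iii)] For $n\ge1$, let $G_n(u_1,\mu)=F_n\prod_z[u_1-z]$, where $z$ runs over the $2n-1$ parameters other than $u_1$. Then
$\sum_{k=-1}^1G_n(u_1+k\eta,\mu-k\eta)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$, and may take $\mathbf v$ generic. Then an element of $\Theta_N(\nu)$ with $N<2n$ is zero if it vanishes at the $2n$ points $v_j\pm\eta$.

Parts (i) and (ii) are clear for $n=0$. Let $n\ge1$. If $F_n$ had a pole at $\mu=\mu_0$, its leading Laurent coefficient would lie in $\Theta_n(\mu_0+|\mathbf v|)$ as a function of $u_1$. By \eqref{kr} and induction, it vanishes at $v_j\pm\eta$. So there is no pole. Clearly, $F_n$ has period $1$ in $\mu$. The differences
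$$F_n(\mu+\tau)-e^{-2\pi i(2\mu-|\mathbf u|+|\mathbf v|+\tau)}F_n(\mu),\qquad F_n(-\mathbf u,-\mathbf v;-\mu)-F_n(\mathbf u,\mathbf v;\mu)$$
lie in $\Theta_n(\mu+\tau+|\mathbf v|)$ and $\Theta_n(\mu+|\mathbf v|)$ as functions of $u_1$. Both vanish at $v_j\pm\eta$ by \eqref{kr} and induction. For the first one, note that the reduction in \eqref{kr} changes $2\mu-|\mathbf u|+|\mathbf v|$ by $3\epsilon\eta\in\Z$. This proves (i) and (ii).

For $n=1$ and $u=u_1-v_1$, the sum in (iii) is $\sum_k[u+k\eta][\mu-k\eta][\mu-u-2k\eta]$. It lies in $\Theta_2(u)$ as a function of $\mu$, and vanishes at $\mu=0$, where two terms cancel and the third is zero. Being invariant under $(u,\mu)\mapsto(u+\eta,\mu-\eta)$, it also vanishes at $\mu=\pm\eta$, and hence identically.

For $n\ge2$, the sum lies in $\Theta_{n+1}(u_1+\mu+|\mathbf v|)$ as a function of $u_2$. At $u_2=v_j+\epsilon\eta$, \eqref{kr} gives
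$$G_n(u_1,\mu)=C\,[u_1-v_j-\eta][u_1-v_j][u_1-v_j+\eta]\,G_{n-1}(u_1,\mu+\epsilon\eta),$$
with $C$ independent of $u_1$ and $\mu$. The triple product is invariant under $u_1\mapsto u_1+\eta$, so the sum vanishes there by induction. As $n+1<2n$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The space $\Theta_2(0)$ is spanned by $[\mu]^2$ and $[\mu]^2w(\mu)$. By Lemma \ref{hom} and Proposition \ref{fp}(i), $z_n(s,w)$ is therefore affine in $w$ for infinitely many $s$, and hence identically. We can thus write
\begin{equation}\label{kl}
z_n=(-1)^{n+1}\big(K_n(s)-2^{\chi_n}L_n(s)\,w\big)
\end{equation}
with polynomials $K_n$, $L_n$. Multiply all $t_k$ by $\omega=e^{2\pi i/3}$. This multiplies $s$ by $\omega^2$ and $w$ by $\omega$. It multiplies $z_n$ by $\omega$ if $3\mid n$, and fixes it otherwise. Hence there are polynomials $q_n$, $r_n$ with
\begin{equation}\label{qr}
(K_n,L_n)=\begin{cases}\big(s^2q_n(s^3),\,r_n(s^3)\big),&3\mid n,\\ \big(q_n(s^3),\,s\,r_n(s^3)\big),&3\nmid n.\end{cases}
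\end{equation}
This is Theorem \ref{t1} for $e_3=1$. The general case follows by homogeneity.
\end{proof}

\section{Deformation of one row}\label{row}

In this section $\tau$ is fixed, and $\zeta$, $\rho$, $s$ are as in Lemma \ref{con}. The affine function $z_n$ is determined by the two values
$$\alpha_n=z_n(s,w_{n+1}),\qquad \beta_n=z_n(s,w_n),$$
the index of $w_j$ being read modulo $2$.

\subsection{The polynomials $P_m$}
Let $F_n(u;\mu)$ denote $F_n$ with $u_1=u$ and all other $u_i$, $v_j$ equal to $0$. Since $w(\mu)=w_j$ when $V_j=0$, Lemma \ref{hom} and \eqref{wv} give
\begin{equation}\label{f0}
F_n(0;\mu)=(-1)^{n+1}(\alpha_nV_n-\beta_nV_{n+1}),\qquad n\ge0.
\end{equation}
Now let $n=m+1\ge1$. By Proposition \ref{fp}(i),
$$F_n(u;\mu)=(-1)^{m}\big(Q(u)\vt_n(2\mu-u)-Q^*(u)\vt_{n+1}(2\mu-u)\big)$$
with $Q$, $Q^*$ entire. They are even by part (ii). Since $\vt_j$ has period $3\eta$, part (iii) gives
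\begin{equation}\label{wh}
\sum_{k=-1}^1[u+k\eta]^{2m+1}Q(u+k\eta)=0.
\end{equation}
By \eqref{kr}, $F_n(\eta;\mu)=(-1)^mF_m(0;\mu+\eta)$. Comparing with \eqref{f0}, we obtain
\begin{equation}\label{qv}
Q(0)=\alpha_{m+1},\quad Q^*(0)=\beta_{m+1},\quad Q(\eta)=(-1)^m\beta_m,\quad Q^*(\eta)=(-1)^m\alpha_m.
\end{equation}

By \eqref{vq}, the fact that $F_n\in\Theta_n(\mu)$ as a function of $u$ translates into $Q(u+1)=Q(u)$ and
$$\kappa^{(-1)^n}Q(u+\tau)=(-1)^m\phi(u)^{2m+1}Q^*(u),\qquad
\kappa^{-(-1)^n}Q^*(u+\tau)=(-1)^m\phi(u)^{2m+1}Q(u).$$
Thus $Q/\vt_0^{2m+1}$ is even and $\Lambda$-periodic. Its only possible pole is at the half-period $1/2+\tau$, and has even order, at most $2m$. It is therefore a polynomial of degree at most $m$ in $\vt_1^2/\vt_0^2$. So there is a homogeneous polynomial $H$ of degree $m$ with
\begin{equation}\label{qh}
Q=\vt_0\,H(\vt_0^2,\vt_1^2),\qquad Q^*=(-1)^m\kappa^{-4\fl{m/2}}\,\vt_1\,H(\kappa^4\vt_1^2,\vt_0^2).
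\end{equation}

We express $H(S_0,S_1)$ in the independent linear forms
$$g_0=\frac{aS_0-\zeta(\zeta+2)S_1}{1-\zeta^2},\qquad g_1=\frac{a(S_0-\zeta^2S_1)}{1-\zeta^2},$$
writing $H=g_0^mP_m(g_1/g_0)$. Then $\deg P_m\le m$; let $\ell_m$ be the coefficient of $x^m$ in $P_m(x)$. By Lemma \ref{con}, the forms take the following values:
\begin{equation}\label{tab}
\begin{array}{c|cccc}
(S_0,S_1)&(1,1)&(\kappa^4,1)&(w_0^2,w_1^2)&(\kappa^4w_1^2,w_0^2)\\ \hline
g_0&1&-\zeta(\zeta+2)&-2\zeta w_1^2&0\\
g_1&a&-\zeta^2&0&2\zeta^3w_1^2
\end{array}
\end{equation}
Hence \eqref{qv} becomes
\begin{align}
\alpha_{m+1}&=P_m(a),& \beta_{m+1}&=\kappa^{-4\fl{m/2}}\zeta^m(\zeta+2)^mP_m(b),\label{v1}\\
\beta_m&=w_0(2\zeta w_1^2)^mP_m(0),& \alpha_m&=\kappa^{-4\fl{m/2}}w_1(2\zeta^3w_1^2)^m\ell_m.\label{v2}
\end{align}
Since $\alpha_1=\beta_1=1$, we find that $P_0=1$ and that $P_1$ is a non-zero multiple of $x+\zeta$.

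\subsection{A Pad\'e problem}
We now interpret the functional equation \eqref{wh} algebraically.

\begin{lemma}\label{pade}
Let $m\ge1$ and $X=x^2(x-a)/(x-b)$. There are polynomials $A$, $B$ of degree at most $m-1$ such that
$$(x-a)^mP_m(x)=A(X)+B(X)\gamma(x).$$
The coefficient of $X^{m-1}$ in $B$ is $\ell_m$.
\end{lemma}

\begin{proof}
Evaluate $g_0$, $g_1$ at $(\vt_0(u)^2,\vt_1(u)^2)$ and put $x=g_1/g_0$. This is an even $\Lambda$-periodic function of order two. The columns of \eqref{tab} correspond projectively to $u=0,\tau,\eta,\tau+\eta$. So $x$ has zeroes at $\pm\eta$ and poles at $\tau\pm\eta$, while $x-a$ and $x-b$ have double zeroes at $0$ and $\tau$.

It follows that $X$ has double zeroes at $0,\pm\eta$ and double poles at $\tau,\tau\pm\eta$. Likewise, $E=[u]^2g_0/(x-a)$ is entire, with double zeroes at $\tau,\tau\pm\eta$ and no others modulo $\Lambda$. It satisfies $E(u+1)=E(u)$ and $E(u+2\tau)=e^{-12\pi i(u+\tau)}E(u)$. For $Y=X$ or $Y=E$, the quotient $Y(u+\eta)/Y(u)$ is thus elliptic without poles, so it is a constant $c$. We have $c^3=1$ since $3\eta=2$, and $c^2=1$ since $Y$ is even. So $X$ and $E$ have period $\eta$.

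For a rational function $R(x)$, let
$$\mathcal L(R)=\sum_{k=-1}^1[u+k\eta]\,\vt_0(u+k\eta)\,R\big(x(u+k\eta)\big).$$
This map is linear over $\mathbb C[X]$. Put $R_m=(x-a)^mP_m(x)$. Since $[u]^{2m+1}Q=[u]\vt_0E^mR_m$, equation \eqref{wh} says that $\mathcal L(R_m)=0$. The cases $m=0,1$ give $\mathcal L(1)=\mathcal L(\gamma)=0$. For generic $u$ the three values $x(u+k\eta)$ are distinct. By the Vandermonde determinant, $\mathcal L$ cannot annihilate all of $1,x,x^2$, so $\mathcal L(x)\ne0$.

Using $x^3=ax^2+X(x-b)$ and induction on $m$, every polynomial in $x$ of degree at most $2m$ is a linear combination of the $X^jx^i$ with $j\le m-1$, $i\le2$. Hence $R_m=A(X)+A_1(X)x+B(X)\gamma$ with $A$, $A_1$, $B$ of degree at most $m-1$. Applying $\mathcal L$ gives $A_1=0$. The last claim follows by letting $x\to\infty$, where $X\sim\gamma\sim x^2$.
\end{proof}

\begin{proposition}\label{cr}
For $m\ge1$,
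$$\ell_mD_m=\Big(\frac{a-b}{a^2}\Big)^mP_m(a)D_{m-1},\qquad \ell_mD_m^{(-1)}=(a-b)^mP_m(b)D_{m-1}.$$
\end{proposition}

\begin{proof}
Substitute $x_+$ and $x_-$ in Lemma \ref{pade} and subtract. This eliminates $A$:
$$XB(X)\sigma(X)=R_m(x_+)-R_m(x_-).$$
Since $x_+-a=(a-b)X/a^2+\dotsb$, the series $R_m(x_+)$ starts with $X^m$, whereas $R_m(x_-)$ contains no positive powers of $X$. With $B=\sum_jB_jX^j$, we get
$$\sum_{j=0}^{m-1}c_{i-j}B_j=\begin{cases}-(b-a)^mP_m(b),&i=-1,\\0,&0\le i\le m-2,\\ \big((a-b)/a^2\big)^mP_m(a),&i=m-1.\end{cases}$$
Apply Cramer's rule for $B_{m-1}=\ell_m$ to the last $m$ equations, and then to the first $m$.
\end{proof}

\section{Return to the three-colour model}\label{ret}

\subsection{The determinants at $\zeta=0$}

\begin{lemma}\label{zero}
For $m\ge1$, $D_m$ and $D_m^{(1)}$ take the values $1$ and $0$ at $\zeta=0$, and
$$\lim_{\zeta\to0}\zeta^{-m}D_m^{(-1)}=2^{-m}\binom{2m+1}m.$$
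\end{lemma}

\begin{proof}
At $\zeta=0$ we have $x_-=0$ and $\gamma(x_+)=x_+(x_+-1)=X$. So $\sigma=1$, which gives the first two values.

For the limit, put $X=-\zeta/2\xi$ and $x_-=\zeta\mathcal C/2$. Then
$$\mathcal C=\frac2{\zeta+2}+\xi\,\mathcal C^2\Big(a-\frac{\zeta\mathcal C}2\Big),\qquad
-\frac{\gamma(x_-)}X=-\xi(\mathcal C+2)\Big(a-\frac{\zeta\mathcal C}2\Big).$$
As $\zeta\to0$, $\mathcal C$ tends coefficientwise to the Catalan series, $\mathcal C=1+\xi\mathcal C^2$. So the limits $\hat c_k=\lim(-\zeta/2)^kc_k$ exist, they vanish for $k>0$, and
$$\sum_{k\ge0}\hat c_{-k}\xi^k=1-\xi(\mathcal C+2)=\frac{\sqrt{1-4\xi}}{\mathcal C}
=\Bigg(\sum_{m\ge0}\binom{2m+1}m\xi^m\Bigg)^{-1}.$$
Hence $(-\zeta/2)^{-m}D_m^{(-1)}$ tends to the Hessenberg determinant $\det(\hat c_{i-j-1})$. By the usual formula for the reciprocal of a power series, this is $(-1)^m\binom{2m+1}m$.
\end{proof}

\subsection{Proof of Theorems \ref{t2}, \ref{t3} and \ref{t5}}
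We \emph{define} rational functions $p_m=N_mD_m$ and $\tilde p_m=\zeta^{m(m+1)/2}p_m(1/\zeta)$, and let $p_{-1}=1$. We regard $s=J/\rho$, $w_0=\rho/(1+\zeta)$, $w_1=w_0/\zeta$, $\alpha_n$ and $\beta_n$ as rational functions on the irreducible curve $2\rho^3=\zeta(1+\zeta)^4$.

\begin{proposition}\label{ab}
For $n\ge1$,
$$\alpha_n=\rho^{-\delta_n}w_1^{1-\chi_n}p_{n-1},\qquad
\beta_n=\rho^{-\delta_n}w_0^{1-\chi_n}\zeta^{\fl{n/2}}\tilde p_{n-1}.$$
Moreover, $\tilde p_m=\zeta^{-m}M_mN_mD_m^{(-1)}$ for $m\geq 0$.
\end{proposition}

\begin{proof}
By Lemma \ref{con}, infinitely many points of the curve come from a value of $\tau$, and it suffices to check identities there. By Lemma \ref{zero}, we may avoid the zeroes of any finite number of the $D_m$.

Let $\pi_m=\rho^{\delta_{m+1}}w_1^{-\chi_m}\alpha_{m+1}$, so that $\pi_0=1$. Suppose that $\pi_{m-1}=p_{m-1}$, which implies $\ell_m\ne0$ by \eqref{v2}. We have $\rho=2\zeta^3w_1^4$, $\kappa^4=2\zeta^3d/a$ and $\delta_{m+1}-\delta_m=\fl{(m+1)/2}$. So \eqref{v1}, \eqref{v2} and Proposition \ref{cr} give
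$$\frac{\pi_m}{\pi_{m-1}}=\Big(\frac da\Big)^{\fl{m/2}}\frac{P_m(a)}{\ell_m}
=\Big(\frac da\Big)^{\fl{m/2}}\Big(\frac{a^2d}{(1+\zeta)^2}\Big)^m\frac{D_m}{D_{m-1}}=\frac{N_mD_m}{N_{m-1}D_{m-1}}.$$
This proves the formula for $\alpha_n$.

The involution $(\zeta,\rho)\mapsto(1/\zeta,\rho/\zeta^2)$ of the curve fixes $s$ and interchanges $w_0$ and $w_1$. It therefore takes $\alpha_n$ to $\beta_n$. Since $2\delta_n=n(n-1)/2+\fl{n/2}$, the formula for $\beta_n$ follows.

Finally, these two formulas on one hand, and \eqref{v1} with Proposition \ref{cr} on the other, give
$$\zeta^{\chi_m+\fl{(m+1)/2}}\,\frac{\tilde p_m}{p_m}=\frac{\beta_{m+1}}{\alpha_{m+1}}=\zeta^{m-3\fl{m/2}}M_m\frac{D_m^{(-1)}}{D_m}.$$
This is the last claim.
\end{proof}

Together with Lemma \ref{zero}, this shows that $p_m$ and $\tilde p_m$ are regular at $0$, with
\begin{equation}\label{p0}
p_m(0)=1,\qquad \tilde p_m(0)=2^{-\fl{m/2}}\binom{2m+1}m.
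\end{equation}

Theorems \ref{t2} and \ref{t3} are immediate for $n=0,1$, so let $n\ge2$. Insert \eqref{kl} in Proposition \ref{ab} and solve for $K_n$ and $L_n$. With $p=p_{n-1}$ and $\delta=\delta_n$, we obtain for odd $n$
\begin{align*}
p-\zeta^{(n+1)/2}\tilde p&=(1-\zeta)\rho^\delta K_n(s),&
p-\zeta^{(n-1)/2}\tilde p&=(1-\zeta)(1+\zeta)^3\rho^{\delta-2}L_n(s),
\end{align*}
and for even $n$
\begin{align*}
p-\zeta^{(n+2)/2}\tilde p&=(1-\zeta)\rho^\delta L_n(s),&
p-\zeta^{n/2}\tilde p&=(1-\zeta^2)\rho^{\delta-1}K_n(s).
\end{align*}
Let $\zeta\to0$. Then $s\to\infty$ and $\rho s\to1$, and all left-hand sides tend to $1$. So $K_n$ and $L_n$ are monic, of degrees $\delta$ and $\delta-2$ for odd $n$, and $\delta-1$ and $\delta$ for even $n$. In view of \eqref{qr}, this is Theorem \ref{t2}.

If $s^iq(s^3)$ is monic of degree $j$, then $\rho^js^iq(s^3)=J^j\tilde q(1/T)$. So the four equations are those of Theorem \ref{t3}. Moreover, $J^j\tilde q(1/T)$ is a polynomial in $\zeta$, since $3\deg q\le j$, and it equals $(-2)^j$ at $\zeta=-1$. In each pair, subtract $\zeta$ times the second equation from the first and divide by $1-\zeta$. This shows that $p_{n-1}$ is a polynomial, and that
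\begin{equation}\label{m1}
p_{n-1}(-1)=(-2)^{\delta_n}.
\end{equation}
By \eqref{p0}, $p_m$ has degree exactly $m(m+1)/2$, so $\tilde p_m$ is its reversal. This proves Theorems \ref{t3} and \ref{t5}.

\subsection{Proof of Theorem \ref{t4}}
For $n=0$, take $y_0=\zeta^2+\zeta+1/2$. For $n\ge1$, the Desnanot--Jacobi identity reads
$$D_{n+1}D_{n-1}=D_n^2-D_n^{(1)}D_n^{(-1)}.$$
Since $(1+\zeta)^2N_{n+1}N_{n-1}=a^{2-\chi_n}d^{1+\chi_n}N_n^2$, Theorem \ref{t5} turns this into \eqref{rec}, with
\begin{equation}\label{y}
y_n=-\frac{a^{2-\chi_n}d^{1+\chi_n}N_n}{\zeta M_n}\,D_n^{(1)}.
\end{equation}
The only possible finite poles of $y_n$ are $0$, $-1$, $-1/2$ and $-2$. The first is excluded by Lemma \ref{zero}. The second is excluded by \eqref{rec}, since $\tilde p_n(-1)\ne0$ by \eqref{m1}.

For the other two, view $a$, $b$, $\zeta$ for a moment as independent variables of degree $1$, and give $X$ degree $2$. The iterations defining $x_\pm$ show that $c_k$ is homogeneous of degree $-2k$. For $k<0$ it is a polynomial. For $k\ge0$ it lies in $\Z[a^{\pm1},b,\zeta]$, with degree at most $k+1$ in $b$ and at most $1$ in $\zeta$. So the pole orders of $c_k$ at $\zeta=-1/2$ and $\zeta=-2$ are at most $3k+2$ and $k+1$ for $k\ge0$, and at most $0$ and $-2k$ for $k<0$.

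A term of $D_n^{(1)}$ is $\pm\prod_ic_{k_i}$, where $k_i=i-\pi(i)+1$ for a permutation $\pi$, so that $\sum k_i=n$. If $r$ of the $k_i$ are non-negative, their sum is at most $r(n-r+1)$. The two pole orders of the term are then at most
$$r(3n+5-3r)\qquad\text{and}\qquad r(3n+4-3r)-2n.$$
Over the integers, both expressions are largest at $r=l+1$, where $l=\fl{n/2}$. The maxima are $3l^2+5l+2$ and $3l^2+1$ for even $n$, and $3l^2+8l+5$ and $3l^2+3l+2$ for odd $n$. These are exactly the exponents of $a$ and $d$ in the prefactor of \eqref{y}. So $y_n$ is a polynomial.

Finally, $(1+\zeta)^2p_{n-1}p_{n+1}$ and the right-hand side of \eqref{rec} both have degree $n^2+n+3$. By \eqref{p0}, the ratio of their leading coefficients is
$$\frac{(2n+3)(n+1)}{(2n+1)(n+2)}\ne1.$$
Hence $\deg y_n=n(n-1)/2+2$, as required.

\section{Thermodynamic limit}\label{tl}

We use Szeg\H{o}'s limit theorem in the following form \cite[Ch.~5]{BS}. \emph{If $\sum c_kX^k$ is analytic and non-zero near a circle $|X|=r$, and has winding number $0$ on it, then $\det_{0\le i,j<m}(c_{i-j})\sim EG^m$ for some non-zero constants $E$ and $G$.} The usual statement has $r=1$; rescaling $X$ does not change the determinants.

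\begin{lemma}\label{sz}
For $0<\zeta<1$, the series $\sigma$ satisfies these hypotheses.
\end{lemma}

\begin{proof}
Let $\zeta^*=a/(\zeta+2)$, so that $b<\zeta<\zeta^*<a$. The function $X=x^2(x-a)/(x-b)$ has derivative $2x(x-\zeta)(x-\zeta^*)/(x-b)^2$. Its finite critical values are $0$, $-r_1$ and $-r_2$, where
$$r_1=\zeta(\zeta+2)<r_2=a^3/(\zeta+2)^2.$$
It maps $(\zeta^*,a]$ onto $(-r_2,0]$, and $(b,\zeta)$ onto $(-\infty,-r_1)$, in both cases with positive derivative. So $x_+$ and $x_-$ continue analytically along these two intervals. As singularities can only occur at critical values, $x_+$ converges for $|X|<r_2$ and $x_-$ for $|X|>r_1$.

In the annulus $r_1<|X|<r_2$, the roots of \eqref{cub} are simple. The branches $x_+$ and $x_-$ differ on the negative axis, hence everywhere in the annulus. If $x_0=a-x_+-x_-$ is the third root, then
$$X\sigma(X)=(x_+-x_-)(\zeta-x_0).$$
This does not vanish, since $x_0=\zeta$ would force $X=-r_1$.

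Take $r=(r_1+r_2)/2$ and let $\zeta$ vary in $[0,1)$. The coefficients of $x_\pm$ are continuous in $\zeta$, and the roots of \eqref{cub} are locally uniformly bounded. By Cauchy's estimates, $\sigma$ varies continuously as a function on $|X|=r$. At $\zeta=0$ it equals $1$, so its winding number is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
With $v=\zeta+2+\zeta^{-1}\ge4$, we have $T=2(v+2)^3/v^2$, which increases from $27$ to $\infty$, and $W=(2v+1)^{3/4}/(2v)^{2/3}$. So $W$ is a well-defined continuous function of the weights. Also,
$$|\log Z_n(t)-\log Z_n(t')|\le(n+1)^2\max_k|\log(t_k/t_k')|.$$
We may therefore assume that the $t_k$ are distinct and, by homogeneity, that their product is $1$. Then $T>27$, and we choose $0<\zeta<1$ and $\rho>0$.

By Lemma \ref{sz} and Szeg\H{o}'s theorem, $\log|D_m|=O(m)$. Since $\sigma$ is bounded on $|X|=r$, Hadamard's inequality gives $|D_m^{(-1)}|\le C^m$. Moreover,
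$$\lim_{n\to\infty}\frac{\log(\rho^{-\delta_n}N_{n-1})}{n^2}=\log\frac{(ad)^{3/4}}{\rho^{1/4}(1+\zeta)}=\log W.$$
By Proposition \ref{ab}, $|\alpha_n|=W^{n^2}e^{O(n)}$ and $|\beta_n|\le W^{n^2}e^{O(n)}$.

It remains to rule out cancellation. With $w=t_{-n}$, we have $z_n(s,w)\le C(|\alpha_n|+|\beta_n|)$, since $z_n$ is affine in $w$ and $w_0\ne w_1$. The other two weights are distinct positive roots of a quadratic equation. Hence there is an $\varepsilon>0$, independent of $n$, such that $(s,w\pm\varepsilon)$ also come from positive weights. Then $z_n(s,w\pm\varepsilon)>0$, so the slope of $z_n$ is at most $z_n(s,w)/\varepsilon$ in absolute value. This gives $|\alpha_n|\le Cz_n(s,w)$. Thus $\log Z_n=n^2\log W+O(n)$.
\end{proof}

\end{document}
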